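\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\begin{titlepage}
\vspace*{10mm}
\begin{center}
{\bf\LARGE Sharp Bound on the Response of\\[2mm]
the Cosmological Constant\\[2mm]
in Stable Brane-Worlds\\}
\vspace*{15mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ghoroku and Yahiro compared two Newton constants of an accelerating brane, the
one in the Friedmann equation and the one carried by the graviton zero mode.
For an empty bulk they agree only on a flat brane, and it was proposed that
broken conformal symmetry restores the agreement at a small cosmological
constant. We find the exact range of their ratio for any number of bulk scalars
with arbitrary potentials, with one brane or two, and at any Hubble rate. For a
regular and linearly stable solution, the ratio is at least its value in the
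empty bulk with the same Planck masses and Hubble rate, and every larger value
occurs. Hence no such bulk screens the vacuum energy of the brane better than
the empty one. The bound extends to finite decreases of the tension. An
arbitrarily weak breaking of conformal symmetry can make the two constants
agree, but it can do so at any positive cosmological constant.
\end{abstract}
\end{titlepage}

\section{Introduction}

In the brane-world of Randall and Sundrum (RS) \cite{RS}, the curvature
$\lambda=H^2$ of our universe is fixed by a balance between the brane tension
$\tau$ and the bulk. Loops of the matter on the brane shift $\tau$. The
cosmological constant problem \cite{Wein} is therefore a question about
\beq
 \kappa_F^2=3\,\frac{d\lambda}{d\tau}, \label{kF}
\eeq
the gravitational coupling of vacuum energy in the Friedmann equation. In four
dimensional Einstein gravity it equals the coupling $\kappa_T^2$ of the massless
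graviton. On a brane the two are different.

Ghoroku and Yahiro \cite{GY} required $\kappa_F=\kappa_T$. They found that this
condition gives $\lambda=0$ in $AdS_5$ and has no solution in $dS_5$. They then
argued that quantum corrections, which break the conformal symmetry of the bulk
or of its holographic dual \cite{Gub}, produce a small $\lambda$. The
corrections were represented by two coefficients which were not calculated.

For an empty bulk, $\kappa_T$ was obtained in \cite{LMW}. Its differential
relation to the Friedmann equation was studied in \cite{HL,BMW}, and the
holographic description of gravity on such a brane has recently been tested to
order $H^2$ \cite{FFGLV}. A breaking of conformal symmetry in the dual theory
is described by bulk scalars. For two branes stabilized by a scalar \cite{GW},
the usual Friedmann equation is recovered at leading order in a low energy
expansion \cite{CGRT}. The self-tuning models \cite{self} aim at $\kappa_F=0$,
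but they involve bulk singularities \cite{nogo} or an infinite volume
\cite{CKN}. A connection between the stability of de Sitter branes and their
thermodynamics was found in a six dimensional model in \cite{KSM}.

The closest general result that we know is due to Niedermann and Padilla
\cite{NP}. They express the response to vacuum energy as a sum over spin two
and spin zero exchange, and show that it cannot vanish in de Sitter space. They
assume a spectral representation with positive densities, and the recovery of
Einstein gravity at large momentum. Gravity on an RS brane, however, becomes
five dimensional at large momentum.

Here we work directly with the five dimensional equations, with coupling
$\kappa^2$, and make no expansion in $\lambda$ or in the symmetry breaking. We
prove that linear stability implies
\beq
 \frac{\kappa_F^2}{\kappa_T^2}\ \geq\ f(\eta),\qquad
 \eta=\frac{\kappa^2\sqrt\lambda}{\kappa_T^2}, \label{main}
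\eeq
where $f$ is an explicit function, the value of the ratio in an empty bulk. No
potential and no Kaluza-Klein mass appears in this inequality. We also show
that it is the only restriction on the ratio.

Section 2 introduces the solutions, their perturbations and the function $f$.
In section 3 we prove (\ref{main}), its optimality and its nonlinear extension,
and apply them to the condition of \cite{GY}. Observed values are inserted in
section 4. The last section contains the conclusions and their limitations.

\section{Accelerating brane solutions with bulk scalars}

The action is, apart from the extrinsic curvature terms,
\beq
 S=\frac{1}{2\kappa^2}\int d^5X\sqrt{-G}\,\big(R-|\partial\phi|^2-2V(\phi)\big)
   -\int d^4x\sqrt{-g}\,\sigma(\phi),
\eeq
with $\sigma=\sigma_1(\phi)+\tau\,\Omega(\phi)^4$. The $N$ scalars take values
in an arbitrary Riemannian manifold, to which dots, norms and $\nabla$ refer.
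The functions $V$, $\sigma_1$ and $\Omega>0$ are smooth and otherwise arbitrary.
Matter on the brane couples to $\Omega^2g_{\mu\nu}$, and $\tau$ is its vacuum
energy. By a constant rescaling of the bulk metric we set $\Omega=1$ on the
solution under study, so that $\kappa$ is measured in the units of the brane
observer.

We consider $Z_2$ symmetric solutions made of two copies of
\beq
 ds^2=dy^2+a^2(y)\,\hat g_{\mu\nu}dx^\mu dx^\nu,\qquad 0\leq y\leq y_b ,
\eeq
where $\hat g$ is $dS_4$ of unit radius and $a>0$ for $y>0$. Our brane is at
$y_b$. With $K=a'/a$, and with primes denoting covariant derivatives along
$\phi(y)$, the field equations are
\beq
 K^2=\frac1{a^2}+\frac{|\phi'|^2-2V}{12},\qquad
 K'=-\frac1{a^2}-\frac{|\phi'|^2}{3},\qquad
 \phi''+4K\phi'=\nabla V, \label{bg}
\eeq
\beq
 6K=\kappa^2\sigma,\qquad 2\phi'=-\kappa^2\nabla\sigma
 \qquad\mbox{at } y=y_b. \label{junc}
\eeq
At $y=0$ we allow either of two ends.
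\begin{itemize}
\item[(H)] A regular horizon, with $a=y+O(y^3)$ and $\phi'=O(y)$.
\item[(B)] A second brane with potential $\sigma_0(\phi)$. Here $a(0)>0$, and
(\ref{junc}) holds at $y=0$ with $\sigma$ replaced by $-\sigma_0$.
\end{itemize}
No sign is assumed for either tension. The curvature seen by the matter and the
coupling of the graviton zero mode are
\beq
 \lambda=\frac1{(\Omega a)^2}\bigg|_{y_b},\qquad
 \frac1{\kappa_T^2}=\frac{\lambda\, I(y_b)}{\kappa^2},\qquad
 I(y)=2\int_0^y a^2dy . \label{kT}
\eeq
Thus $\eta=I/a^3$ at $y_b$. The two couplings compared in \cite{GY} refer to one
half of the bulk and are $2\kappa_F^2$ and $2\kappa_T^2$.

\vspace{.3cm}
To describe the empty bulk we define, for $P>-1$,
\beq
 h(P)=2\int_0^1\frac{\sqrt{1-z^2}\,dz}{(1+Pz)^3},\qquad
 r(P)=Ph(P)=1-\int_0^1\frac{z\,dz}{\sqrt{1-z^2}\,(1+Pz)^2}. \label{hr}
\eeq
The last form follows by partial integration. These expressions show that
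$h$ runs from $\infty$ to $0$ with $h'<0$, and that $r'>0$ and $r<1$. In
particular $h(0)=\pi/2$ and $h(1)=2/3$. Moreover
\beq
 (P^2-1)h'+3Ph=2, \label{ode}
\eeq
because the integrand of the left hand side is the $z$ derivative of
$-2(1-z^2)^{3/2}(1+Pz)^{-3}$. We put
\beq
 P_*=h^{-1}(\eta),\qquad f(\eta)=r(P_*)=\eta P_* . \label{f}
\eeq
Then $f$ is decreasing, with $f(0+)=1$, $f(2/3)=2/3$ and $f(\pi/2)=0$.

Take the end (H) without scalars, with $V=\Lambda$ and $\sigma=\tau$. Then
$P=a'$ obeys $aP'=P^2-1$, and (\ref{ode}) gives $I=a^3h(P)$. From
$\lambda=\kappa^4\tau^2/36+\Lambda/6$ we get $\kappa_F^2=\kappa^2\sqrt\lambda\,P$
at the brane. Hence $\kappa_F^2/\kappa_T^2=f(\eta)$, with $\eta<2/3$ for $AdS_5$
and $\eta>2/3$ for $dS_5$. The two classical results of \cite{GY} are the
statement $f<1$.

\vspace{.3cm}
Next we consider scalar perturbations of a general solution,
\beq
 ds^2=(1+2\Phi Q)dy^2+a^2(1-\Phi Q)\hat g_{\mu\nu}dx^\mu dx^\nu,\qquad
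 \delta\phi=\chi Q, \label{pert}
\eeq
where $\Phi$ and $\chi$ depend on $y$, and $\hat\Box Q(x)=sQ(x)$. The four
dimensional mass squared is $s\lambda$. This form solves the traceless $\mu\nu$
equation. The perturbation of the normal derivative of $\phi$ is
$p=\chi'-\Phi\phi'$. The perturbations of the extrinsic and scalar curvature of
a slice are $\delta K=-\Phi'/2-K\Phi$ and $3(s+4)\Phi/a^2$. The $\mu y$ equation
$3\delta K=-\phi'\cdot\chi$ and the scalar field equation give
\beq
 \chi'=p+\Phi\phi',\qquad \Phi'+2K\Phi=\tfrac23\phi'\cdot\chi,\qquad
 p'+4Kp=\Big({\cal M}-\frac{s}{a^2}\Big)\chi+\Phi\phi'' . \label{sys}
\eeq
Here ${\cal M}\chi=\nabla_\chi\nabla V-{\cal R}(\chi,\phi')\phi'
+\frac43(\phi'\cdot\chi)\phi'$ is a symmetric operator, ${\cal R}$ being the
curvature of the target space. The $yy$ equation is
\beq
 E\equiv\phi'\cdot p-\phi''\cdot\chi+\frac{3(s+4)}{2a^2}\Phi=0 . \label{E}
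\eeq
For one scalar these are the equations of Frolov and Kofman \cite{FK}.
Differentiating the last equation of (\ref{bg}) gives
\beq
 \phi'''+4K\phi''=({\cal M}+4/a^2)\phi' , \label{third}
\eeq
and with this identity (\ref{sys}) implies $(a^4E)'=0$.

The branes are not bent in this gauge, and the metric junction condition
coincides with the $\mu y$ equation. The scalar junction condition at our brane
is
\beq
 p+\Sigma\chi=0,\qquad \Sigma=\tfrac12\kappa^2\nabla\nabla\sigma . \label{bc}
\eeq
We call a solution of (\ref{sys}) and (\ref{E}) {\it admissible} if it satisfies
the condition at $y=0$. For (B) this is
$p=\frac12\kappa^2(\nabla\nabla\sigma_0)\chi$. For (H) it is finiteness of the
norm
\beq
 n^2=\int_0^{y_b}a^2\big(|\chi|^2+\tfrac32|\Phi|^2\big)dy .
\eeq
In the case (H) we take $s\notin[9/4,\infty)$ and write $s=-\ell(\ell+3)$ with
${\rm Re}\,\ell>-3/2$. On $(\chi,yp,\Phi)$ the operator $y\,d/dy$ acts as a
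constant matrix plus $O(y^2)$. Its exponents are $\ell$ and $-3-\ell$, each $N$
times, and $-2$. Only $\ell$ gives a finite norm. The admissible solutions are
therefore labelled by the vector $\lim_{y\to0}y^{-\ell}\chi$, they are analytic
in $s$, and they satisfy $E=0$ automatically because $a^4E\to0$.

A {\it mode} is a nonzero admissible solution which satisfies (\ref{bc}). We
call the background {\it stable} if there is no mode with $s\leq0$, that is, no
tachyonic or massless scalar. For example, two branes in an empty bulk are
unstable, since $\Phi=a^{-2}$ is a mode with $s=-4$ \cite{GS}.

\section{4d Cosmological Constant and its response to the tension}

Our results are the following.
\begin{itemize}
\item[(i)] {\it Every stable solution with the end (H) or (B) belongs to a
locally unique smooth family parametrized by $\tau$, and it satisfies
(\ref{main}). Equality holds if and only if the end is (H), the scalars are
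constant, and $\nabla\Omega=0$ on the brane.}
\item[(ii)] {\it For any $\eta>0$ and $\lambda>0$, every value of
$\kappa_F^2/\kappa_T^2$ greater than $f(\eta)$ is attained by a stable solution
with one scalar. Its gradient can be taken arbitrarily small.}
\item[(iii)] {\it Let $\Omega\equiv1$, and let the family be stable for
$\tau_0-\Delta\leq\tau\leq\tau_0$. If $\lambda_0$ and $q_0$ are the values of
$\lambda$ and $q=\sqrt\lambda\,P_*$ at $\tau_0$, then}
\beq
 \lambda(\tau_0-\Delta)\ \leq\ \lambda_0-q_0^2+
 \Big(q_0-\frac{\kappa^2\Delta}{6}\Big)^2 . \label{nonlin}
\eeq
\end{itemize}
The right hand side of (\ref{nonlin}) is the exact Friedmann law of the empty
bulk which has the same $\kappa$, $\kappa_T$ and $\lambda$ at $\tau_0$.

To prove (i) we split $\kappa_F^2$ into two parts. One part is non-negative by
stability. The other depends only on the bulk geometry and can be compared with
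the empty bulk.

\vspace{.3cm}
We begin with the scalar propagator on the brane. For two admissible solutions
with parameters $s_1$ and $s_2$, equations (\ref{sys}) and (\ref{E}) give
\beq
 \big[a^4(\chi_1\cdot p_2-\chi_2\cdot p_1)\big]'
 =(s_1-s_2)\,a^2\big(\chi_1\cdot\chi_2+\tfrac32\Phi_1\Phi_2\big), \label{wr}
\eeq
and the bracket vanishes at $y=0$. Taking the second solution to be the complex
conjugate of the first, we see that there is no mode with non-real $s$.

Given a vector $v$, we look for the admissible solution with $p+\Sigma\chi=v$
at $y_b$, and define
\beq
 \chi(y_b)=D(s)\,v .
\eeq
For (H) this is a system of $N$ linear equations for $N$ unknowns. For (B) there
are $N+1$ unknowns $\chi(0)$, $\Phi(0)$, and the additional equation $E(0)=0$.
In both cases the solution exists, and is unique and analytic in $s$, wherever
there is no mode. For a stable background $D$ is thus analytic outside a half
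line $[s_*,\infty)$ with $s_*>0$, and real for $s<s_*$. By (\ref{wr}) it is a
symmetric matrix, and
\beq
 {\rm Im}\,\big(\bar v\cdot D(s)v\big)=\lambda^2n^2\,{\rm Im}\,s . \label{im}
\eeq

It also tends to zero as $s\to-\infty$. Indeed, for real solutions (\ref{sys})
and (\ref{E}) give
\beq
 (a^4\chi\cdot p)'=a^4\big(|p|^2+\chi\cdot{\cal M}\chi+2\Phi\phi''\cdot\chi\big)
 -6a^2\Phi^2-s\,a^2\big(|\chi|^2+\tfrac32\Phi^2\big).
\eeq
Integrating, we obtain for $s<0$
\beq
 \lambda^{-2}\,v\cdot\chi(y_b)\geq\int_0^{y_b} a^4|p|^2dy+(|s|-c)\,n^2
 -c\sum_{\rm branes}|\chi|^2 ,
\eeq
with $c$ independent of $s$. Since $\chi'=p+\Phi\phi'$, the value of $|\chi|^2$
on a brane is at most $\varepsilon\int a^4|p|^2dy+c_\varepsilon n^2$ for any
$\varepsilon>0$. Hence, for any $L>0$, we have
$v\cdot\chi(y_b)\geq L|\chi(y_b)|^2$ when $|s|$ is large enough. This means
$|Dv|\leq|v|/L$.

We now use the Nevanlinna representation \cite{GT}. A matrix function which is
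analytic with non-negative imaginary part in the upper half plane has the form
$c_0+c_1s+\int[(t-s)^{-1}-t(1+t^2)^{-1}]d\rho(t)$. Here $c_1\geq0$, and $\rho$ is
a non-negative matrix measure which vanishes on the intervals where the function
is real and analytic. By monotone convergence, $D(-\infty)=0$ reduces this to
\beq
 D(s)=\int_{s_*}^\infty\frac{d\rho(t)}{t-s},\qquad d\rho\geq0,\quad s_*>0 .
 \label{spec}
\eeq

\vspace{.3cm}
Our second step is to express $\kappa_F$ through $D(0)$. Consider a variation of
the background. We choose the radial coordinate so that the end stays at $y=0$
and $a^2\sqrt{G_{yy}}$ is unchanged. The variation then has the form
(\ref{pert}) with $Q=1$ and $s=0$, and our brane moves by some amount $\delta y$.

For constant $Q$ the $\mu y$ equation is empty, so we have to recover it. Put
$C=\delta K+\phi'\cdot\chi/3$. The variations of the first two equations of
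(\ref{bg}) are $E=12KC$ and $C'=-E/3$, so $a^4C$ is constant. It vanishes at
$y=0$, by regularity for (H) and by the junction condition for (B). Therefore
$C=E=0$, and the variation is an admissible solution with $s=0$.

Define on our brane
\beq
 J=\phi''+\Sigma\phi',\qquad \beta=\nabla\ln\Omega,\qquad j=J-12\lambda\beta .
\eeq
The scalars on the brane change by $X=\chi+\phi'\delta y$. The variations of
(\ref{junc}) are
\[
 6(\delta K+K'\delta y)=\kappa^2(\nabla\sigma\cdot X+\delta\tau),\qquad
 p+\phi''\delta y=-\Sigma X-2\kappa^2\beta\,\delta\tau .
\]
With $C=0$ and the background equations they become
\beq
 \kappa^2\delta\tau=-6\lambda\,\delta y,\qquad p+\Sigma\chi=-j\,\delta y .
 \label{var}
\eeq
If $\delta\tau=0$, then $\delta y=0$, and the variation vanishes because there
is no mode at $s=0$. The background problem has as many conditions as free
data. For (H) the data are $\phi(0)$ and $y_b$, and the conditions are
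(\ref{junc}). For (B) we add the datum $a(0)$ and the first equation of
(\ref{bg}) at $y=0$. The implicit function theorem thus gives the family stated
in (i).

Normalize the variation by $\delta y=1$. From (\ref{kT}),
$\delta\lambda=-2\lambda(K-\Phi/2+\beta\cdot X)$, so that
$\kappa_F^2/\kappa^2=K-\Phi/2+\beta\cdot X$. For any admissible solution the
constraint (\ref{E}) on the brane reads
\beq
 J\cdot\chi-\phi'\cdot(p+\Sigma\chi)=\tfrac32\lambda(s+4)\Phi . \label{Eb}
\eeq
We use it at $s=0$ to eliminate $\Phi$, and insert $\chi=-D(0)j$. The result is
\beq
 12\lambda\Big(\frac{\kappa_F^2}{\kappa^2}-K\Big)
 =j\cdot D(0)j-2\phi'\cdot j+\phi'\cdot J . \label{resp}
\eeq

\vspace{.3cm}
The last two terms of (\ref{resp}) have no definite sign. They are controlled by
an exact solution at $s=-4$. Let $\xi$ solve
\beq
 (a^2\xi')'=\tfrac23a^2|\phi'|^2\xi , \label{xi}
\eeq
with $\xi(0)>0$, $\xi'(0)=0$ for (H), and $\xi(0)=0$, $\xi'(0)>0$ for (B). Then
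$\xi>0$ and $\xi'\geq0$ for $y>0$, and we normalize $\xi(y_b)=1$. By
(\ref{third}),
\beq
 \chi=\phi'\xi,\qquad p=\phi''\xi,\qquad \Phi=\xi'
\eeq
is an admissible solution with $s=-4$. It has $p+\Sigma\chi=J$ on the brane.
This gives the first of the relations
\beq
 D(-4)J=\phi'(y_b),\qquad
 J\cdot\frac{dD}{ds}(-4)\,J=\tfrac32\lambda\,\xi'(y_b). \label{ward}
\eeq
For the second, apply (\ref{Eb}) to the solution with $v=J$. It becomes
$J\cdot[D(s)-D(-4)]J=\frac32\lambda(s+4)\Phi(y_b)$, and we let $s\to-4$.

Now subtract $6\lambda\xi'(y_b)$ from both sides of (\ref{resp}), and use
(\ref{ward}) and (\ref{spec}). The right hand side becomes
\[
 \int\Big[\frac{j\cdot d\rho\,j}{t}-\frac{2\,j\cdot d\rho\,J}{t+4}
 +\frac{t\,J\cdot d\rho\,J}{(t+4)^2}\Big],
\]
in which the integrand is a perfect square. We arrive at the exact sum rule
\beq
 \frac{\kappa_F^2}{\kappa^2}=\sqrt\lambda\,U(y_b)
 +\frac{4}{3\lambda}\int_{s_*}^\infty\frac{w(t)\cdot d\rho(t)\,w(t)}{t},
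 \label{sum}
\eeq
where
\beq
 U=a\Big(K+\frac{\xi'}{2\xi}\Big),\qquad w(t)=\frac{J}{t+4}-3\lambda\beta .
\eeq
The integral is non-negative. Equation (\ref{sum}) is the five dimensional
counterpart of the decomposition in \cite{NP}. Its first term belongs to the
spin two sector, since $\zeta=U\xi/a$ obeys $(a^4\zeta')'+2a^2\zeta=0$, the
graviton equation at mass squared $2\lambda$.

\vspace{.3cm}
It remains to bound $U$. Put $P=a'$, so that $U-P=a\xi'/2\xi\geq0$. When we
differentiate $U$ by means of (\ref{bg}) and (\ref{xi}), the terms with
$|\phi'|^2$ cancel, and
\beq
 aU'=U^2-1-3U(U-P).
\eeq
Together with (\ref{ode}) this gives, as long as $U>-1$,
\beq
 \frac{d}{dy}\big[I-a^3h(U)\big]=3a^2\,(U-P)\,r'(U)\ \geq\ 0 . \label{mono}
\eeq
The bracket tends to zero as $y\to0$. For (H) this is because $a\to0$ and
$U\to1$, and for (B) because $U\to+\infty$. Hence $h(U)\leq I/a^3$. Since $h$
diverges at $-1$, this inequality prevents $U$ from reaching $-1$, and so it
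holds up to the brane. There it says $h(U)\leq\eta$, or $U(y_b)\geq P_*$. With
(\ref{sum}) we obtain
\beq
 \kappa_F^2\geq\kappa^2\sqrt\lambda\,P_*=\kappa_T^2f(\eta), \label{main2}
\eeq
which is (\ref{main}).

Equality requires $\xi'\equiv0$ in (\ref{mono}). This excludes (B), and by
(\ref{xi}) it forces $\phi'\equiv0$. Then $J=0$, and the integral in (\ref{sum})
vanishes only if $\beta\cdot D(s)\beta\equiv0$. By (\ref{im}) this means
$\beta=0$. Conversely these conditions give equality. This completes the proof
of (i).

\vspace{.3cm}
We turn to (ii). Take the end (H), one canonical scalar, $\Omega\equiv1$, and
\beq
 V=\Lambda+\epsilon\phi,\qquad \phi(0)=0,\qquad y_b=1 .
\eeq
For $\Lambda<0$ and small $\epsilon$, this describes a slowly running coupling
in the dual theory. At $\epsilon=0$ we have $\eta=h(\cos\sqrt{\Lambda/6})$, which
increases from $0$ to $\infty$ on $-\infty<\Lambda<6\pi^2$. By continuity, for
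small $\epsilon>0$ we can choose $\Lambda(\epsilon)\to\Lambda(0)$ so that $\eta$
has the prescribed value. We take $\sigma$ quadratic in $\phi$. Its value and
slope on the brane are fixed by (\ref{junc}), while $\Sigma$ is free and does not
affect the background.

Here $(a^4\phi')'=\epsilon a^4$ and ${\cal M}=\frac43\phi'^2$, so $\phi'>0$, and
$\phi''>0$ by (\ref{third}). For $s\leq0$ take the admissible solution with
$\chi\simeq y^\ell$. By (\ref{sys}), the functions $a^2\Phi$, $a^4p$ and $\chi$
increase as long as $\chi>0$. They are therefore positive up to the brane.
Equation (\ref{wr}) then shows that $p/\chi$ on the brane decreases with $s$.
Let $(\chi_0,p_0,\Phi_0)$ be the brane values for $s=0$. It follows that the
background is stable whenever
\beq
 \Sigma>\Sigma_c=-p_0/\chi_0 .
\eeq
Inserting $D(0)=1/(\Sigma-\Sigma_c)$ in (\ref{resp}), and using (\ref{Eb}) in the
form $J=\phi'(\Sigma-\Sigma_c)+6\lambda\Phi_0/\chi_0$, we find
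\beq
 \frac{\kappa_F^2}{\kappa^2}=K+\frac{\phi'\Phi_0}{2\chi_0}
 +\frac{3\lambda\,\Phi_0^2}{\chi_0^2\,(\Sigma-\Sigma_c)} . \label{ex}
\eeq
The last term takes every positive value as $\Sigma$ runs over
$(\Sigma_c,\infty)$. The first two terms tend to $\sqrt\lambda\,P_*$ as
$\epsilon\to0$, since $\phi'$ and $\Phi_0$ are $O(\epsilon)$ and $\chi_0\geq1$.
Thus every ratio above $f(\eta)$ is attained for all sufficiently small
$\epsilon$. Finally, the scaling $(y,a,V,\sigma)\to(Ly,La,V/L^2,\sigma/L)$
preserves $\eta$, the ratio and stability, and it sends $\lambda$ to
$\lambda/L^2$. This proves (ii).

Equation (\ref{ex}) also shows that stability cannot be dropped from (i). When
$\Sigma$ approaches $\Sigma_c$ from below, $d\lambda/d\tau$ tends to $-\infty$.

\vspace{.3cm}
For (iii), note that $\delta I(y_b)=2a^2\delta y$ in the coordinate used for
(\ref{var}). Therefore
\beq
 \frac{dI(y_b)}{d\tau}=-\frac{\kappa^2}{3\lambda^2}. \label{first}
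\eeq
This is the first law for the de Sitter entropy, which is proportional to
$I(y_b)$. For an empty bulk it is equivalent to the relation studied in
\cite{HL,BMW}. We insert $I(y_b)=\lambda^{-3/2}h(P_*)$ and use (\ref{ode}) to
obtain
\beq
 \frac{dq}{d\tau}=\frac{\kappa^2}{6}
 +\frac{r'(P_*)+2h(P_*)}{6\sqrt\lambda\;h'(P_*)}\,\big(\kappa_F^2-\kappa^2q\big)
 \ \leq\ \frac{\kappa^2}{6}.
\eeq
The inequality follows from (\ref{main2}) and $h'<0$. Thus
$q\geq q_0-\kappa^2(\tau_0-\tau)/6$ for $\tau\leq\tau_0$. Integrating
$d\lambda/d\tau\geq\kappa^2q/3$ now gives (\ref{nonlin}).

\vspace{.3cm}
We can now examine the condition $\kappa_F=\kappa_T$ of \cite{GY}, keeping
$\Omega\equiv1$. It is not a field equation, since the empty solutions with
$\lambda>0$ violate it. By (\ref{kT}) and (\ref{first}),
\beq
 \frac{\kappa_F^2}{\kappa_T^2}=1+3\lambda\frac{d}{d\tau}\frac1{\kappa_T^2},
\eeq
so it selects the tensions at which the Planck mass is stationary. Because
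$f<1$, statement (ii) confirms that an arbitrarily weak breaking of conformal
symmetry allows the condition to hold with $\lambda>0$. It also shows that the
condition does not by itself make $\lambda$ small, since any $\eta$ can occur.

The quantum corrections of \cite{GY} were local terms on the brane. Let us add
such terms, including the next one in the scalar curvature,
\beq
 \Delta S=\int d^4x\sqrt{-g}\,\big(-\tau_1+\tfrac12ZR+\alpha R^2\big),
\eeq
with constant coefficients. The $R^2$ term has no stress tensor in $dS_4$. The
new backgrounds are therefore the old ones with $\tau$ replaced by
$\tau+\tau_1-3Z\lambda$, and
\beq
 \kappa_F^{-2}\to\kappa_F^{-2}+Z,\qquad
 \kappa_T^{-2}\to\kappa_T^{-2}+Z+48\alpha\lambda . \label{shift}
\eeq
Suppose that the old background is stable, that $Z,\alpha\geq0$, and that the
corrected $\eta$ is below $\pi/2$. Then (\ref{main}) holds for the corrected
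quantities also, because $0<f<1$ and $f$ is decreasing.

By (\ref{shift}), the tension and Einstein terms cancel from
$\kappa_F^{-2}=\kappa_T^{-2}$ when they are kept on both sides. The nonzero
$\lambda$ of \cite{GY} arises from comparing the corrected action with the
uncorrected Friedmann equation. The $R^2$ term does not cancel. For an empty
bulk with $\Lambda=-6\mu^2$, write $\lambda=\mu^2/\sinh^2\theta$. Then
\beq
 P=\cosh\theta,\qquad
 h(P)=\frac{\sinh\theta\cosh\theta-\theta}{\sinh^3\theta}, \label{ads}
\eeq
and the condition becomes
\beq
 \theta-\tanh\theta=\hat\alpha\equiv48\alpha\kappa^2\mu^3 .
\eeq
It has exactly one solution for each $\hat\alpha>0$, and
$\lambda\simeq4\mu^2e^{-2\hat\alpha-2}$ for large $\hat\alpha$. If the condition
is adopted as a principle, it thus selects an exponentially small $\lambda$ in
this model. The tension must still take the corresponding value, and we know of
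no dynamics which enforces this.

\section{Observational constraints on the bulk}

We identify $\kappa_T$ with the measured gravitational coupling,
$\kappa_T^{-1}\simeq2.4\times10^{18}$ GeV, and take
$\sqrt\lambda\simeq1.2\times10^{-42}$ GeV. As in \cite{GY} we write
$1/2\kappa^2=M^3$, and we adopt $M>10^4$ GeV as an input. Then
\beq
 \eta=\frac{\sqrt\lambda}{2M^3\kappa_T^2}<10^{-17}.
\eeq
From (\ref{ads}),
$f(\eta)=1-\eta^2[\ln(2/\eta)-1]+O(\eta^4\ln^2\eta)$. Every stable solution with
these values therefore satisfies
\beq
 \frac{d\lambda}{d\tau}>\big(1-10^{-32}\big)\frac{\kappa_T^2}{3}. \label{obs}
\eeq
This holds however light the scalars are and however strongly they couple to
the brane. Complete screening, $d\lambda/d\tau=0$, requires $\eta\geq\pi/2$,
which means $M\lesssim13$ MeV. The threshold is attained by a tensionless brane
in $dS_5$.

For $\Omega\equiv1$ we can also bound the range of tension over which $\lambda$
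stays small. Since $\lambda$ must remain positive, (\ref{nonlin}) shows that the
stable de Sitter family ends before the tension has been lowered by more than
\beq
 \Delta_{\max}=\frac{6}{\kappa^2}\Big(q_0-\sqrt{q_0^2-\lambda_0}\Big)
 \simeq\frac{3\lambda_0}{\kappa_T^2}\simeq2.5\times10^{-47}\ {\rm GeV}^4 .
\eeq
The RS model attains this value. In the other direction, (\ref{first}) and $I>0$
show that $\lambda$ cannot stay below $2\lambda_0$ while the tension is raised by
$12\lambda_0/\kappa_T^2$.

The exclusion of $dS_5$ in \cite{GY} extends to every single brane model with
$V\geq0$. Equations (\ref{bg}) give $(a^3a')'=3a^2-\frac23Va^4$, an identity of
the type used in \cite{GKL}. As $K$ decreases, $a$ grows monotonically from the
horizon to its maximum. On this interval we multiply the identity by $a^3a'$ and
integrate, which gives $a'\leq1$. Hence $I(y_b)\geq\frac23a(y_b)^3$, or
$\eta\geq2/3$. With the observed $\eta$, the potential must therefore be negative
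somewhere in the bulk.

\section{Summary and Implications for Cosmology}

We have found the complete range of the ratio of the two Newton constants for
stable, $Z_2$ symmetric de Sitter branes in five dimensional gravity with
scalars. At given $\eta$ it is the half line $[f(\eta),\infty)$. The empty
$AdS_5$ and $dS_5$ solutions of \cite{GY} lie at its lower end. Two facts are
responsible for this. Stable scalar modes can only add to the response in the
sum rule (\ref{sum}), and a scalar gradient or a second brane can only raise the
remaining term at fixed $\eta$, by (\ref{mono}).

For cosmology this means that a breaking of conformal symmetry in the bulk makes
$\lambda$ more sensitive to the vacuum energy than it is in the RS model with
the same Planck masses and Hubble rate. Such a breaking can restore
$\kappa_F=\kappa_T$ at nonzero $\lambda$, as anticipated in \cite{GY}, but it
does not relax the tuning of the tension. Our result thus restricts the possible
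explanations of the observed $\lambda$ and does not supply one.

The bulk has been treated classically, which corresponds to the planar limit of
a dual theory. Loop effects are covered only in so far as they change the
potentials, the target metric and $\Omega$, or add the brane terms considered in
section 3. The proof does not apply to singular ends, to bulks without a
normalizable graviton or without $Z_2$ symmetry, to field dependent curvature
terms on the brane, or to higher derivative terms in the bulk. A stable de Sitter
brane which violates (\ref{obs}) has to be sought outside the class studied here.

\end{document}
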